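\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\uA}{\underline A}
\allowdisplaybreaks

\title[Two-fluid system with common pressure]{The compressible two-fluid system with common pressure: The sharp threshold between global stability and norm inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the viscous two-velocity, one-pressure two-fluid system without capillarity near a constant state in $\R^d$, $d\ge3$. Let $s\ge0$ and $\gamma\in[0,d-1]$ measure the extra regularity and the extra low-frequency decay of the data, relative to the scaling-critical Besov space. We prove that the constant state is stable if and only if $\gamma\min\{s,1\}\ge1$. In this range small data give unique global solutions. This lowers the regularity required by Shou, Wu, Yao and Zhang by one derivative for the velocities, and by a further $1-1/\gamma$ derivatives for all unknowns. Outside this range, arbitrarily small smooth data produce arbitrarily large partial densities in the same norm. In particular, stability fails in the critical space and in every $H^k(\R^3)$, $k\ge2$.
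\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Two-fluid models describe a mixture by giving each phase its own volume fraction $\alpha^\pm$, density $\rho^\pm$ and velocity $u^\pm$. We consider the model with a common pressure in $\R^d$, $d\ge3$:
\begin{equation}\label{sys}
\begin{cases}
\partial_t(\alpha^\pm\rho^\pm)+\dive(\alpha^\pm\rho^\pm u^\pm)=0,\\
\partial_t(\alpha^\pm\rho^\pm u^\pm)+\dive(\alpha^\pm\rho^\pm u^\pm\otimes u^\pm)+\alpha^\pm\nabla P=\dive(\alpha^\pm\mathbb S^\pm),\\
\alpha^++\alpha^-=1,\qquad P=P^+(\rho^+)=P^-(\rho^-).
\end{cases}
\end{equation}
Here $\mathbb S^\pm=\mu^\pm(\nabla u^\pm+\nabla^\top u^\pm)+\lambda^\pm\dive u^\pm I$, with constants $\mu^\pm>0$ and $\nu^\pm:=2\mu^\pm+\lambda^\pm>0$. The pressure laws are smooth and $(P^\pm)'>0$. We fix an equilibrium $(\bar\alpha^\pm,\bar\rho^\pm,0)$ with $0<\bar\alpha^\pm<1$ and pressure $\bar P$.

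Global weak solutions were obtained by Bresch, Desjardins, Ghidaglia and Grenier \cite{BDGG} for a capillary version of the model, and by Bresch, Huang and Li \cite{BHL} in one dimension. For \eqref{sys}, Wu, Yao and Zhang \cite{WYZ} constructed global solutions for perturbations small in $L^1\cap H^3(\R^3)$. Shou, Wu, Yao and Zhang \cite{SWYZ} proved global existence with uniform bounds for perturbations small in $\dot B^{d/2-2}_{2,1}\cap\dot B^{d/2+1}_{2,1}$. Their work is the closest to the present one. Wang and Wen treated data small in $H^3(\R^3)$ and bounded in $L^p$, $1\le p<6/5$; see the account in \cite[Section 1.1]{HLWZ}.

All these results need more decay and more regularity than the critical theory of Danchin \cite{D} for a single fluid. Less is needed when the model contains a stabilizing term. With a decreasing capillary pressure, as in \cite{EWW}, He, Li, Wu and Zhang \cite{HLWZ} obtained stability in critical spaces. With Korteweg forces, Wu, Wu and Zhang \cite{WWZ} obtained uniform bounds in Sobolev spaces without any low-frequency hypothesis. They also describe a threshold for the growth of the $L^2$ norm of the partial densities, and report a theorem of the same kind for \eqref{sys}. The growth in \cite{WWZ} is a low-frequency effect, already present in the linearized system.

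It is natural to ask whether \eqref{sys} itself is stable in the critical space. We show that it is not, and we determine how much extra decay and regularity are needed.

\subsection{Main results}
Set
\[
n^\pm=\frac{\alpha^\pm\rho^\pm}{\bar\rho^\pm}-\bar\alpha^\pm,\qquad n=(n^+,n^-),\qquad u=(u^+,u^-),\qquad q=n^++n^-.
\]
The variable $q$ is equivalent to $P-\bar P$; see \eqref{theta}. \emph{Throughout the paper we write}
\[
\|f\|_\sigma:=\|f\|_{\dot B^{d/2+\sigma}_{2,1}}.
\]
For $0\le\gamma\le d-1$ and $s\ge0$, define
\[
\|(n,u)\|_{X_{\gamma,s}}=\|n\|_{-1}+\|n\|_s+\|u\|_{s-1}+\|(q,u)\|_{\dot B^{d/2-1-\gamma}_{2,r}},\qquad
r=\begin{cases}1,&\gamma\le1,\\ \infty,&\gamma>1.\end{cases}
\]
Then $X_{0,0}$ is the critical space of \cite{D}, and $X_{\gamma,s}\hookrightarrow X_{1,s}$ for $\gamma\ge1$.

\begin{theorem}\label{thm1}
Let $d\ge3$, $1\le\gamma\le d-1$ and $s\ge1/\gamma$. Put $\mathcal E_0=\|(n_0,u_0)\|_{X_{1,s}}$ and $\mathcal M_0=\|(n_0,u_0)\|_{X_{\gamma,s}}$. There are $\eps_0,C>0$ such that, if
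\[
(1+\mathcal M_0)\,\mathcal E_0\le\eps_0,
\]
then \eqref{sys} has a global solution $(n,u)\in C([0,\infty);X_{1,s})$ satisfying
\begin{gather*}
\sup_{t\ge0}\|(n,u)\|_{X_{1,s}}+\int_0^\infty\big(\|u\|_0+\|\nu^+u^+-\nu^-u^-\|_{s+1}\big)dt\le C\mathcal E_0,\\
\sup_{t\ge0}\|(n,u)\|_{X_{\gamma,s}}\le C\mathcal M_0,\qquad
\int_0^\infty\big(\|u\|_1+\|P-\bar P\|_0\big)dt\le C(1+\mathcal M_0)\mathcal E_0.
\end{gather*}
It is unique among solutions in $C([0,\infty);X_{1,0})$ with $u\in L^1_{loc}(\dot B^{d/2+1}_{2,1})$. Moreover $n(t)$ has a limit $n_\infty$ in $\dot B^{d/2-1}_{2,1}$, and
\[
\|(q,u)(t)\|_{-2}+\|n(t)-n_\infty\|_{-1}\le C\mathcal M_0(1+t)^{-(\gamma-1)/2}.
\]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{SWYZ} needs $\|(n_0,u_0)\|_{X_{1,1}}+\|u_0\|_1$ to be small.\footnote{The initial functional in \cite{SWYZ} lists the index $d/2$ for $P_0-\bar P$, but the conclusion and the proof use $d/2+1$.} The case $\gamma=s=1$ above removes the second term, which saves one derivative on the velocities. For $\gamma>1$, every unknown needs a further $1-1/\gamma$ derivatives less. For instance, let $d=3$ and let $(P_0-\bar P,u_0)$ be bounded in $L^1\hookrightarrow\dot B^{-3/2}_{2,\infty}$. Then smallness of $(n_0,u_0)$ in $B^2_{2,1}\times B^1_{2,1}$ suffices, in place of $H^3\times H^3$.
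\end{remark}

The range in Theorem \ref{thm1} is $\gamma\min\{s,1\}\ge1$. It cannot be enlarged.

\begin{theorem}\label{thm2}
Let $d\ge3$, $0\le\gamma\le d-1$, $s\ge0$ and $\gamma\min\{s,1\}<1$. For every $\eps>0$ there are data $(n_0,u_0)\in C_c^\infty$ with $P_0=\bar P$ and $\dive u_0^\pm=0$, and a time $t_*$, such that the smooth solution of \eqref{sys} exists on $[0,t_*]$ and
\[
\|(n_0,u_0)\|_{X_{\gamma,s}}\le\eps,\qquad \|n(t_*)\|_{\dot B^{d/2+s}_{2,1}}\ge1/\eps .
\]
If $s>0$, the last inequality holds even in $\dot B^{d/2+s}_{2,\infty}$.
\end{theorem}

\begin{remark}
For these data the linearized system leaves $n$ constant in time, so the instability is nonlinear. Let $d=3$, $k\ge2$ and $3/2<p\le2$, and take $s=k-3/2$, $\gamma=3/p-1$. The data \eqref{data} used in the proof are then arbitrarily small in $H^k\cap L^p$, while the solutions become arbitrarily large in $H^k$. So the range $p<3/2$ of \cite{SWYZ} is sharp, up to its endpoint.
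\end{remark}

\begin{remark}
Theorem \ref{thm2} does not assert blow-up. We do not decide whether the inflating solutions are global, and we do not treat $d=2$.
\end{remark}

\subsection{Reformulation}
Put $m^\pm=\bar\alpha^\pm+n^\pm$ and $b^\pm=\bar\rho^\pm/\rho^\pm$, so that $\alpha^\pm=m^\pm b^\pm$. Regard $b^\pm$ as functions of $P$. The left side of the closure relation $m^+b^++m^-b^-=1$ has negative $P$-derivative, and it equals $1+q$ at $P=\bar P$. Hence $P,\rho^\pm,\alpha^\pm$ are smooth functions of $n$ near $0$, and
\begin{equation}\label{theta}
\theta:=P-\bar P=h(n)\,q,\qquad h\text{ smooth},\quad \bar h:=h(0)>0 .
\end{equation}
Likewise, $b^\pm-1$ is $q$ times a smooth function of $n$. With $\mathcal L^\pm=\mu^\pm\Delta+(\mu^\pm+\lambda^\pm)\nabla\dive$, the system becomes
\begin{gather}
\partial_tn^\pm+\dive(m^\pm u^\pm)=0,\qquad \bar\rho^\pm\partial_tu^\pm+\nabla\theta-\mathcal L^\pm u^\pm=F^\pm,\label{ref}\\
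F^\pm=-\bar\rho^\pm u^\pm\cdot\nabla u^\pm+(b^\pm-1)(\mathcal L^\pm u^\pm-\nabla\theta)+b^\pm\mathbb S^\pm\nabla\log\alpha^\pm .\notag
\end{gather}
The dissipative part $z=(q,u)$ solves
\begin{equation}\label{lin}
\partial_tq+\sum_\pm\bar\alpha^\pm\dive u^\pm=f,\qquad
\bar\rho^\pm\partial_tu^\pm+\bar h\nabla q-\mathcal L^\pm u^\pm=g^\pm,
\end{equation}
with
\begin{equation}\label{fg}
\begin{aligned}
f&=-\dive(n^+u^++n^-u^-),\\
g^\pm&=-\bar\rho^\pm u^\pm\cdot\nabla u^\pm+(b^\pm-1)\mathcal L^\pm u^\pm+b^\pm\mathbb S^\pm\nabla\log\alpha^\pm-\nabla\big(qH^\pm(n)\big).
\end{aligned}
\end{equation}
Here $qH^\pm(n)=\int_{\bar P}^Pb^\pm\,dP'-\bar hq$, so $H^\pm$ is smooth and $H^\pm(0)=0$. The third term of $g^\pm$ has the form $G(n)\nabla n\nabla u$, where $G$ denotes any smooth function.

\subsection{Difficulties and strategies}
The obstruction to a Lipschitz bound is the term $(u^+-u^-)\cdot\nabla n$ in the pressure equation. It loses a derivative, and $n$ does not decay.

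For Theorem \ref{thm1} we bound the block of $q$ at frequency $2^j$ in two ways. A weighted energy identity controls it in $L^2$ in time without loss, and we use this until time $2^{2js}$. After that time we accept the loss $2^j$ and pay for it with the decay of $u$. The two bounds match when $s\gamma=1$. The Lyapunov functional for \eqref{lin} comes from \cite{D,SWYZ}. The effective velocities come from Hoff \cite{Ho} and Haspot \cite{Ha}, and two-fluid versions appear in \cite{WYZ,SWYZ,HLWZ}. The decay argument follows \cite{GW,XX}.

For Theorem \ref{thm2} we place a small bump of volume fraction in a slow, nearly uniform relative flow. On a long time scale the bump obeys the nonlocal equation \eqref{LE}, which for plane waves is the Hunter--Saxton equation \cite{HS}. The speed of a wave depends on the local volume fraction, so a stratified profile shears short waves towards high frequencies. Combining a large Lagrangian deformation with an oscillating packet is an idea of Bourgain and Li \cite{BL}.

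Section \ref{s2} fixes notation. Section \ref{s3} proves Theorem \ref{thm1}. Section \ref{s4} studies the limit equation, and Section \ref{s5} proves Theorem \ref{thm2}. The appendix collects the Besov estimates.

\section{Preliminaries}\label{s2}

Let $f_j=\dot\Delta_jf$ be the homogeneous dyadic blocks \cite{BCD}, so that $\|f\|_\sigma=\sum_j2^{j(d/2+\sigma)}\|f_j\|_{L^2}$. The superscripts $\ell$ and $h$ restrict the sum to $j<0$ and $j\ge0$. A star means that each block norm is replaced by its supremum over the time interval in use, which gives the Chemin--Lerner norm. We have $\|f\|_{L^\infty}\lesssim\|f\|_0$, and $\|f(N\cdot)\|_\sigma=N^\sigma\|f\|_\sigma$ for $N\in2^{\mathbb Z}$.

For a pair $z=(q,u)$, put
\[
Y_j=\|(q_j,\nabla q_j,u_j)\|_{L^2},\qquad D_j=4^j\|u_j\|_{L^2}+\min\{4^j,2^j\}\|q_j\|_{L^2}.
\]
We use the functionals
\begin{align*}
Y&=\sum_j2^{j(d/2-2)}Y_j\sim\|(q,u)\|_{-2}+\|q\|_{-1},\\
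W_\sigma&=\sum_j2^{j(d/2-2+\sigma)}D_j=\|u\|_\sigma+\|q\|^\ell_\sigma+\|q\|^h_{\sigma-1},\\
S_\sigma&=\|n\|_{\sigma-1}+\|n\|_\sigma+\|u\|_{\sigma-1},\qquad V=\|u\|_1+\|q\|_0 .
\end{align*}

System \eqref{ref} is hyperbolic--parabolic, with a diagonal hyperbolic part. We use the following facts from the classical energy theory of such systems \cite{K}.
\begin{itemize}
\item Data in $H^\infty$ with $\|n_0\|_{L^\infty}$ small generate a unique maximal solution in $C([0,T^*);H^\infty)$, which we call smooth. It continues as long as $\|n\|_{L^\infty}$ stays small and $\|(n,u)\|_{W^{2,\infty}}$ stays bounded.
\item Suppose that a sequence is bounded in every $C([0,T];H^k)$, has $\|n\|_{L^\infty}$ small, and solves \eqref{ref} up to errors tending to $0$ in every $L^2(0,T;H^k)$. Then the exact solutions with the same data eventually exist on $[0,T]$, and the differences tend to $0$ in every $C([0,T];H^k)$.
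\end{itemize}
For a smooth solution, $f$ and $g$ are continuous in time with values in $L^1\cap H^\infty$. By Lemma \ref{Llin}, the low-frequency norms used below are therefore finite whenever they are finite initially.

\section{Global existence: Proof of Theorem \ref{thm1}}\label{s3}

Below, $c_0>0$ is a small constant depending only on the system and on $\gamma,s$.

\begin{proposition}\label{Pap}
Let $1\le\gamma\le d-1$ and $1/\gamma\le s\le1$. If a smooth solution on $[0,T]$ satisfies $S_0^*\le c_0$ and $\int_0^TV\le c_0$, then
\[
Y^*+S_0^*+\mathcal H_s+\int_0^TW_0\lesssim\mathcal E_0,\qquad\int_0^TV\lesssim(1+\mathcal M_0)\mathcal E_0,
\]
where $\mathcal H_s\ge S_s^*$ is defined in \eqref{Hs}.
\end{proposition}

The proof occupies Subsections \ref{ss1}--\ref{ss3}.

\subsection{Estimates for the dissipative components}\label{ss1}

\begin{lemma}\label{Llin}
Let $z$ solve \eqref{lin} with arbitrary sources, and let $\mathsf F_j=\|(f_j,\nabla f_j,g_j)\|_{L^2}$. Then
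\[
Y_j(t)+\int_{t_1}^tD_j\lesssim Y_j(t_1)+\int_{t_1}^t\mathsf F_j .
\]
If $z(0)=0$, then also $\sup_{[0,t]}D_j\lesssim\sup_{[0,t]}\mathsf F_j$.
\end{lemma}

\begin{proof}
For small $\epsilon>0$, the quantity
\[
E_j=\bar h\|q_j\|_{L^2}^2+\sum_\pm\bar\alpha^\pm\bar\rho^\pm\|u_j^\pm\|_{L^2}^2+\epsilon\Big(\|\nabla q_j\|_{L^2}^2+2\sum_\pm\frac{\bar\alpha^\pm\bar\rho^\pm}{\nu^\pm}(u_j^\pm,\nabla q_j)\Big)
\]
is equivalent to $Y_j^2$. The terms $(\nabla\dive u_j^\pm,\nabla q_j)$ cancel in its time derivative, and
\[
E_j'+c\|\nabla u_j\|_{L^2}^2+c\epsilon\|\nabla q_j\|_{L^2}^2\le C\epsilon\|\dive u_j\|_{L^2}^2+C\mathsf F_jY_j .
\]
So $\sqrt{E_j}$ is damped at the rate $c\min\{1,4^j\}$, with source $C\mathsf F_j$. Young's convolution inequality gives both claims, except for the term $4^j\|u_j\|_{L^2}$ when $j>0$. For that term, the velocity equation shows that $\|u_j\|_{L^2}$ is damped at the rate $c4^j$, with source $C(Y_j+\mathsf F_j)$.
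\end{proof}

\begin{lemma}\label{Llow}
Consider a smooth solution with $S_0^*\le c_0$ on $[0,T]$. For $\sigma\ge0$, the sources \eqref{fg} satisfy
\begin{equation}\label{src}
\sum_j2^{j(d/2-2+\sigma)}\mathsf F_j\lesssim S_0W_\sigma+S_\sigma W_0,
\end{equation}
and the same inequality holds with stars. Moreover,
\begin{equation}\label{low}
Y^*+\|n\|_{-1}^*+\int_0^TW_0\lesssim\mathcal E_0 .
\end{equation}
If $1\le\gamma\le d-1$, then
\begin{equation}\label{dec}
\|z(t)\|_{\dot B^{d/2-1-\gamma}_{2,r}}\lesssim\mathcal M_0,\qquad Y(t)+\int_t^TW_0\lesssim\mathcal M_0(1+t)^{-(\gamma-1)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{A1} and \eqref{A3} with the following pairs $(\sigma_1,\sigma_2)$:
\begin{itemize}
\item $(-1,0)$ and $(0,0)$ for $n\cdot u$;
\item $(-1,-1)$ for $u\cdot\nabla u$ and for $G(n)\nabla n\cdot\nabla u$;
\item $(0,-2)$ for $(b-1)\cdot\mathcal Lu$;
\item $(-1,0)$ for $H(n)\cdot\sum_{j<0}q_j$, and $(0,-1)$ for $H(n)\cdot\sum_{j\ge0}q_j$.
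\end{itemize}
This proves \eqref{src}. Take $\sigma=0$ in Lemma \ref{Llin} and absorb the source. This gives
\begin{equation}\label{mono}
Y^*+\int_0^TW_0\lesssim Y(0),\qquad Y(t)+\int_{t_1}^tW_0\lesssim Y(t_1).
\end{equation}
Since $\|\partial_tn\|_{-1}\lesssim W_0$, we obtain \eqref{low}, and also \eqref{dec} for $\gamma=1$.

Let $\gamma>1$. Use \eqref{A2} with the same pairs, lowering $\sigma_2$ by $\gamma-1$. This is allowed because $\gamma\le d-1$. We get
\[
\sup_j2^{j(d/2-1-\gamma)}\int_0^T\mathsf F_j\lesssim S_0^*\sup_j2^{j(d/2-1-\gamma)}\int_0^TD_j .
\]
By Lemma \ref{Llin}, $2^{j(d/2-1-\gamma)}Y_j(t)\lesssim\mathcal M_0$. Hence, for every integer $J\le0$,
\begin{equation}\label{nash}
Y\lesssim2^{J(\gamma-1)}\mathcal M_0+4^{-J}W_0 .
\end{equation}
The function $I(t)=\int_t^TW_0$ satisfies $I\lesssim Y\lesssim\mathcal M_0$. Optimizing in $J$ gives
\[
I\lesssim\mathcal M_0^{2/(\gamma+1)}(-I')^{(\gamma-1)/(\gamma+1)}.
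\]
Therefore $I(t)\lesssim\mathcal M_0(1+t)^{-(\gamma-1)/2}$. For $t\ge1$, average \eqref{nash} over $[t/2,t]$ with $4^{-J}\sim t$ and use \eqref{mono}. This gives the same bound for $Y(t)$.
\end{proof}

\subsection{High-frequency estimates for the partial densities}
We omit the signs $\pm$ when no confusion can arise. Let $v^\pm=u^\pm-\frac1{\nu^\pm}\nabla\Delta^{-1}\theta$. Then $\mathcal Lv=\mathcal Lu-\nabla\theta$ and $\dive u=\dive v+hq/\nu$. Hence
\begin{gather}
\bar\rho\,\partial_tv-\mathcal Lv=F-\frac{\bar\rho}{\nu}\nabla\Delta^{-1}\partial_t\theta,\label{veq}\\
\partial_tn_j^\pm+u^\pm\cdot\nabla n_j^\pm+\frac{m^\pm h}{\nu^\pm}q_j=R_j^\pm,\label{neq}
\end{gather}
where
\[
R_j=[u\cdot\nabla,\dot\Delta_j]n+\nu^{-1}[mh,\dot\Delta_j]q-\dot\Delta_j(m\dive v).
\]
On $[0,t]$, define
\begin{equation}\label{Hs}
\mathcal H_s=S_s^*+\sum_{j\ge0}2^{j(d/2+s)}\big(\|q_j\|_{L^2_tL^2}+\|R_j\|_{L^1_tL^2}\big)+\int_0^t\|v\|^h_{s+1}.
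\end{equation}

\begin{lemma}\label{Lhigh}
Let $s>0$, $s'=\max\{s-1,0\}$ and $S_0^*\le c_0$. Then
\begin{gather*}
\mathcal H_s\lesssim S_s(0)+\|(n,u)\|^{*,\ell}_{-1}+\int_0^t\Phi_s,\\
\Phi_s=V(S_0+S_s)+W_{s'}+W_0S_{s'}+\mathbf 1_{s>1}S_1W_s .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{theta}, $\|\theta\|_0\lesssim\|q\|_0$. Thus
\[
\|\mathcal Lv\|_{-1}+\|\dive v\|_0\lesssim V,\qquad\|\mathcal Lv\|_{s-1}+\|\dive v\|_s\lesssim V+\|v\|^h_{s+1}.
\]
Now use \eqref{A1}, \eqref{A3} and the identity $\partial_t\theta=-\sum_\pm\partial_{n^\pm}\theta\,\dive(m^\pm u^\pm)$. They give
\begin{align*}
\|(b-1)\mathcal Lv\|_{s-1}+\|n\dive v\|_s&\lesssim S_0\|v\|^h_{s+1}+V(S_0+S_s),\\
\|u\cdot\nabla u\|_{s-1}+\|G(n)\nabla n\nabla u\|_{s-1}&\lesssim VS_s+\mathbf 1_{s>1}S_1W_s,\\
\|\partial_t\theta\|^h_{s-2}\le\|\partial_t\theta\|_{s'-1}&\lesssim W_{s'}+W_0S_{s'} .
\end{align*}
Parabolic smoothing in \eqref{veq}, followed by absorption of $S_0\|v\|^h_{s+1}$, yields
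\[
\|v\|^{*,h}_{s-1}+\int_0^t\|v\|^h_{s+1}\lesssim S_s(0)+\int_0^t\Phi_s .
\]
For $s>1$ we have $\|q\|_{s-1}\lesssim V+W_s$ and $S_1\lesssim S_0+S_s$. So \eqref{A4} and \eqref{A5} give, for all $s>0$,
\[
\sum_{j\ge0}2^{j(d/2+s)}\|R_j\|_{L^2}\lesssim\|v\|^h_{s+1}+\Phi_s .
\]

Multiply \eqref{neq} by $\nu^\pm n_j^\pm/m^\pm$, integrate, and add the two identities. We have $\partial_t(1/m)+\dive(u/m)=2\dive u/m$ and $n_j^++n_j^-=q_j$. Therefore
\[
\frac12\frac d{dt}\sum_\pm\int\frac{\nu^\pm}{m^\pm}|n_j^\pm|^2+\int hq_j^2=\sum_\pm\int\frac{\nu^\pm}{m^\pm}\big(\dive u^\pm|n_j^\pm|^2+R_j^\pm n_j^\pm\big).
\]
It follows that
\[
\|n_j\|_{L^\infty_tL^2}+\|q_j\|_{L^2_tL^2}\lesssim\|n_j(0)\|_{L^2}+\int_0^t\big(V\|n_j\|_{L^2}+\|R_j\|_{L^2}\big).
\]
Sum over $j\ge0$ with the weight $2^{j(d/2+s)}$. Finally, $\|u\|^{*,h}_{s-1}\lesssim\|v\|^{*,h}_{s-1}+\|n\|^*_s$, and the low frequencies of $S_s^*$ are bounded by $\|(n,u)\|^{*,\ell}_{-1}$.
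\end{proof}

\subsection{The Lipschitz bound}\label{ss3}

\begin{proof}[Proof of Proposition \ref{Pap}]
By \eqref{low}, $S_0^*\lesssim\mathcal E_0+S_s^*$. Lemma \ref{Lhigh} and the assumption $\int V\le c_0$ then give $\mathcal H_s\lesssim\mathcal E_0$. Since $\|u\|_1^h\lesssim\|v\|_1^h+\|q\|_0$, we have
\[
V\lesssim W_0+\|v\|^h_{s+1}+\|q\|_0^h .
\]
It remains to integrate $\|q\|_0^h$ in time.

For $j\ge0$, put $T_j=\min\{2^{2js},T\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{early}
\int_0^{T_j}\|q_j\|_{L^2}\le2^{js}\|q_j\|_{L^2_TL^2}.
\end{equation}
For later times, add the two equations \eqref{neq}:
\[
\partial_tq_j+u^+\cdot\nabla q_j+h\Big(\frac{m^+}{\nu^+}+\frac{m^-}{\nu^-}\Big)q_j=(u^+-u^-)\cdot\nabla n_j^-+R_j^++R_j^- .
\]
The damping coefficient is bounded below, and $\|u\|_{L^\infty}\lesssim W_0$. Hence
\begin{equation}\label{late}
\int_{T_j}^T\|q_j\|_{L^2}\lesssim\|n_j\|_{L^\infty_TL^2}\Big(1+\int_0^TV+2^j\int_{T_j}^TW_0\Big)+\|R_j\|_{L^1_TL^2}.
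\end{equation}
By \eqref{dec} and $s\gamma\ge1$,
\[
2^j\int_{T_j}^TW_0\lesssim\mathcal M_0\,2^{j(1-s(\gamma-1))}\le\mathcal M_0\,2^{js}.
\]
Multiply \eqref{early} and \eqref{late} by $2^{jd/2}$ and sum over $j\ge0$. We obtain $\int_0^T\|q\|_0^h\lesssim(1+\mathcal M_0)\mathcal H_s$.
\end{proof}

\subsection{Higher-order estimates}

\begin{lemma}\label{Lcont}
Suppose that a smooth solution on $[0,T)$, $T<\infty$, satisfies $S_0^*\le c_0$ and $S_1(0)+\int_0^T(V+W_0)\le C_1$. Then, for $1\le\sigma\le\max\{s,3\}$,
\[
\mathcal H_\sigma\le C(C_1)\Big(S_\sigma(0)+S_0^*+\int_0^TW_0\Big).
\]
In particular, the solution extends beyond $T$.
\end{lemma}

\begin{proof}
For $\sigma=1$, apply Gr\"onwall's lemma in Lemma \ref{Lhigh}. Thus $S_1^*\le C(C_1)$. For $\sigma>1$, Lemma \ref{Llin} and \eqref{src} give
\[
\int_0^tW_\sigma\lesssim S_0(0)+S_\sigma(0)+\int_0^tW_0S_\sigma .
\]
Also $W_{\sigma-1}\le W_0+W_\sigma$ and $S_{\sigma-1}\le S_0+S_\sigma$. So Gr\"onwall's lemma applies again. Finally, $S_0+S_3$ controls the $W^{2,\infty}$ norm.
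\end{proof}

\subsection{Global existence and uniqueness}
Consider two solutions with $S_0\le c_0$ and $u_1,u_2\in L^1_{loc}(\dot B^{d/2+1}_{2,1})$. Denote their difference by $(\delta n,\delta u)$, and put $\Gamma=1+\|u_1\|_1+\|u_2\|_1$. We have
\[
\partial_t\delta n+u_1\cdot\nabla\delta n=-\delta u\cdot\nabla n_2-\delta n\dive u_1-m_2\dive\delta u .
\]
By \eqref{A1} and \eqref{A5},
\[
\|\delta n(t)\|_{-1}\lesssim\|\delta n(0)\|_{-1}+\int_0^t\big(\|\delta u\|_0+\Gamma\|\delta n\|_{-1}\big).
\]
The function $\delta u$ solves a Lam\'e system with source $\delta F-\nabla\delta\theta$. Apply \eqref{A1} with the pairs $(-1,-1)$ and $(0,-2)$. The $\|\cdot\|_{-2}$ norm of this source is then at most
\[
Cc_0\|\delta u\|_0+C\Gamma\big(\|\delta n\|_{-1}+\|\delta u\|_{-2}\big).
\]
Parabolic smoothing and Gr\"onwall's lemma give
\begin{equation}\label{stab}
\|\delta n(t)\|_{-1}+\|\delta u(t)\|_{-2}\lesssim\big(\|\delta n(0)\|_{-1}+\|\delta u(0)\|_{-2}\big)\exp\Big(C\int_0^t\Gamma\Big).
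\end{equation}

Now replace the data of Theorem \ref{thm1} by $\sum_{|j|\le k}\dot\Delta_j(n_0,u_0)$. This changes $\mathcal E_0$ and $\mathcal M_0$ by at most a constant factor, since $q$ is linear in $n$. Apply Proposition \ref{Pap} with the index $\min\{s,1\}$, together with Lemma \ref{Lcont} and a continuity argument. The smooth solutions are then global and satisfy the stated bounds uniformly in $k$. Here we use $\nu^+u^+-\nu^-u^-=\nu^+v^+-\nu^-v^-$.

By \eqref{stab}, these solutions form a Cauchy sequence on bounded time intervals. By interpolation and Fatou's lemma, the limit is a solution with the same bounds. It is continuous in $X_{1,s}$ because its starred norms are finite. The decay estimate follows from \eqref{dec} and $\|\partial_tn\|_{-1}\lesssim W_0$.

Any other solution in the uniqueness class satisfies $S_0\le c_0$ near each time at which it coincides with ours, if $\eps_0$ is small. So \eqref{stab} gives uniqueness. \qed

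\section{Norm inflation (I): The limit equation}\label{s4}

Fix $\kappa\in\R$. Set $\varphi_A=\Delta^{-1}\partial_1A$ and
\[
\mathcal TA=Ae_1+\nabla\varphi_A,\qquad
\mathcal N(A,B)=\Delta^{-1}\dive\big[(\kappa\nabla^2\varphi_A+(1-\kappa)\Delta\varphi_A\,I)\nabla B\big].
\]
The limit equation is
\begin{equation}\label{LE}
\partial_\tau A+\mathcal TA\cdot\nabla A=\mathcal N(A,A).
\end{equation}

\begin{proposition}\label{PLE}
Let $r\ge3/2$ and $M>0$. There are $K>0$ and a solution $A\in C^1([0,K];H^\infty)$ of \eqref{LE} such that $0\ne A(0)\in C_c^\infty$ and
\[
\|A(K)\|_{\dot B^r_{2,\infty}}\ge M\|A(0)\|_{\dot B^r_{2,1}}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Local theory.} Let $\mathcal Z_0=L^d\cap C^{0,1/4}$ and $\mathcal Z=W^{1,d}\cap C^{1,1/4}$. The operators $\mathsf R_{ik}=\Delta^{-1}\partial_i\partial_k$ are bounded on both spaces. By the Hardy--Littlewood--Sobolev inequality,
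\begin{equation}\label{HLS}
\|\nabla\Delta^{-1}F\|_{\mathcal Z}\lesssim\|F\|_{\mathcal Z_0}+\|F\|_{L^{d/2}},\qquad
\|\mathcal N(A,A)\|_{L^2}\lesssim\|\nabla A\|_{L^d}\|\nabla A\|_{L^2}.
\end{equation}
Together with Moser's inequalities, this gives
\begin{equation}\label{tame}
\frac d{d\tau}\|A\|_{H^k}\le C_k\|A\|_{\mathcal Z}\|A\|_{H^k},\qquad k\ge1 .
\end{equation}
As for the Euler equations, Friedrichs' method yields local $H^\infty$ solutions. They continue as long as $\|A\|_{\mathcal Z}$ is bounded.

\emph{Step 2: The data.} Write $x=(x_1,x')$. Fix $C_c^\infty$ functions $\chi_1,\chi_2,\chi$ such that $\chi_1=1$ on $[-1,1]$, $\chi_2(x')=x_2$ for $|x'|\le1$, and $\chi\ne0$ is supported in the unit ball. Put
\[
\uA=\chi_1(\delta x_1)\chi_2(x'),\qquad e_0=\Lambda^{-4/3}\chi(x)\cos(\Lambda x_1),\qquad A(0)=\uA+e_0 .
\]
We choose first $K$ large, then $\delta$ small, then $\Lambda$ large. All derivatives of $\uA$ are bounded uniformly in $\delta$, and $\|\partial_1\uA\|_{W^{k,p}}\lesssim\delta^{1-1/p}$. By \eqref{HLS}, the residual $\mathcal R=\mathcal N(\uA,\uA)-\mathcal T\uA\cdot\nabla\uA$ and the data satisfy
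\[
\|\nabla\varphi_{\uA}\|_{\mathcal Z}+\|\mathcal R\|_{\mathcal Z}\lesssim\delta^{1-2/d}\le\delta^{1/3},\qquad\|e_0\|_{\mathcal Z}\lesssim\Lambda^{-1/12}.
\]
The function $e=A-\uA$ solves
\begin{equation}\label{eeq}
\partial_\tau e+\mathcal TA\cdot\nabla e=\mathcal Se+\mathcal N(A,e)+\mathcal R,
\end{equation}
where $\mathcal Se=\mathcal N(e,\uA)-\mathcal Te\cdot\nabla\uA$. We use the identity
\[
\dive[(\nabla^2\varphi-\Delta\varphi I)\nabla\uA]=\Delta(\nabla\varphi\cdot\nabla\uA)-\partial_i\partial_k(\partial_i\varphi\,\partial_k\uA),
\]
with summation over repeated indices. It gives
\begin{equation}\label{Se}
\mathcal Se=-e\,\partial_1\uA-\Delta^{-1}\dive(e\nabla\partial_1\uA)+[\mathsf R_{1k},\partial_k\uA]e-\kappa[\mathsf R_{ik},\partial_k\uA]\mathsf R_{1i}e .
\end{equation}
Thus $\mathcal S$ is bounded on $\mathcal Z$, uniformly in $\delta$. We also have
\[
\|\mathcal N(A,e)\|_{\mathcal Z}\lesssim\|\partial_1A\|_{\mathcal Z_0}\|e\|_{\mathcal Z},\qquad
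\|\partial_1A\|_{\mathcal Z_0}+\|\nabla\mathcal TA\|_{C^{0,1/4}}\lesssim1+\|e\|_{\mathcal Z}.
\]
Apply the transport estimate in $\mathcal Z$ and a continuity argument. For $\delta$ small and $\Lambda$ large, $A$ exists on $[0,K]$ and
\[
\epsilon:=\delta^{1/3}+\sup_{[0,K]}\|e\|_{\mathcal Z}\le C_K(\delta^{1/3}+\Lambda^{-1/12}).
\]
By \eqref{tame}, $\|e\|_{H^k}\le C_{K,\delta,k}(1+\Lambda^{k-4/3})$ for $k\ge1$.

\emph{Step 3: The top derivatives.} Let $k\ge2$ and $\Theta=\nabla^ke$. Let $\mathsf B(x)$ act on $k$-tensors by
\[
(\mathsf B\Theta)_{i_1\dots i_k}=-\sum_{l=1}^k\partial_{i_l}\uA\;\Theta_{i_1\dots i_{l-1}1i_{l+1}\dots i_k}.
\]
We claim that
\begin{equation}\label{top}
\|(\partial_\tau+\mathcal TA\cdot\nabla-\mathsf B)\Theta\|_{L^2}\le C_k\epsilon\|\Theta\|_{L^2}+C_{\delta,k}(1+\|e\|_{H^{k-1}}).
\end{equation}
To see this, apply $\nabla^k$ to \eqref{eeq} and write $\mathcal TA=\uA e_1+\nabla\varphi_{\uA}+\mathcal Te$.
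\begin{itemize}
\item The commutator with $\uA\partial_1$ gives $\mathsf B\Theta$ and lower-order terms.
\item In the commutator with $\nabla\varphi_{\uA}\cdot\nabla$, in $\mathcal N(\uA,e)$ and in $e\,\partial_1\uA$, the coefficient of the top-order term is $O(\delta^{1/3})$ in $L^\infty$.
\item The terms quadratic in $e$ are at most $C\|e\|_{\mathcal Z}\|\Theta\|_{L^2}$, by Moser's inequalities.
\item The other terms of \eqref{Se} map $H^{k-1}$ to $\dot H^k$. For the commutators this follows from the symbol bound $|\xi|\,|\mathsf R_{ik}(\xi)-\mathsf R_{ik}(\xi')|\lesssim|\xi-\xi'|$.
\end{itemize}
This proves \eqref{top}. Its last term is $o(\Lambda^{k-4/3})$ as $\Lambda\to\infty$.

Let $X_\tau$ be the flow of $\mathcal TA$. Both $\dive\mathcal TA=2\partial_1A$ and $\mathcal TA\cdot\nabla(\nabla\uA)$ are $O(\epsilon)$. Hence $\det\nabla X_\tau=1+O_K(\epsilon)$ and $\mathsf B\circ X_\tau=\mathsf B+O_K(\epsilon)$. Gr\"onwall's lemma gives
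\[
\|\Theta(K)\circ X_K-e^{K\mathsf B}\Theta(0)\|_{L^2}\le\big(C_{K,k}\,\epsilon+o(1)\big)\Lambda^{k-4/3}.
\]
To leading order in $\Lambda$, $\Theta(0)$ is a scalar multiple of $e_1^{\otimes k}$ supported in the unit ball. There $\nabla\uA=e_2$, so $e^{K\mathsf B}e_1^{\otimes k}=(e_1-Ke_2)^{\otimes k}$. Therefore, for $K\ge1$, $\delta$ small and $\Lambda$ large,
\[
\|A(K)\|_{\dot H^k}\sim K^k\Lambda^{k-4/3},
\]
with constants depending only on $k$ and $\chi$.

\emph{Step 4: Conclusion.} Use this estimate for an integer $k>r$ and for $k+1$. Interpolation gives
\[
\|A(K)\|_{\dot B^r_{2,\infty}}\gtrsim\frac{\|A(K)\|_{\dot H^k}^{k+1-r}}{\|A(K)\|_{\dot H^{k+1}}^{k-r}}\gtrsim K^r\Lambda^{r-4/3}.
\]
On the other hand, $\|A(0)\|_{\dot B^r_{2,1}}\le C_\delta+C\Lambda^{r-4/3}$, and $r>4/3$. The ratio is thus at least $cK^r$ for large $\Lambda$.
\end{proof}

\section{Norm inflation (II): Proof of Theorem \ref{thm2}}\label{s5}

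\subsection{Convergence to the limit equation}
Define the constants
\begin{gather*}
\zeta^\pm=\frac{\nu^\pm}{\bar\alpha^\pm},\qquad\zeta=\zeta^++\zeta^-,\qquad c^\pm=\frac{\zeta^\pm}\zeta,\qquad\beta_1=\frac{\zeta^+\zeta^-}\zeta,\\
\beta_0=\frac1{\zeta\bar\alpha^+\bar\alpha^-},\qquad\omega=\beta_0\beta_1,\qquad
\kappa=\frac{2\mu^+\bar\alpha^-}{\nu^+}+\frac{2\mu^-\bar\alpha^+}{\nu^-}.
\end{gather*}
Let $A\in C^1([0,K];H^\infty)$ solve \eqref{LE} with this $\kappa$ and with $A_0=A(0)\in C_c^\infty$. Fix a divergence-free field $\Psi\in C_c^\infty$ equal to $e_1$ on the unit ball.

Consider a sequence of parameters $(\eta,N,L,T)$ with $N\in2^{\mathbb N}$, and put $w=1/(\eta NT)$. Assume that, for some fixed $k$,
\begin{equation}\label{par}
\eta,\quad\frac1N,\quad\frac1T,\quad\frac1{\eta L},\quad wNL,\quad\frac{wL}\eta,\quad\frac1\eta\Big(\frac T{L^2}\Big)^k\quad\text{all tend to }0 .
\end{equation}
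Then $wN=o(\eta)$, $w=o(\eta^2)$, and eventually $T\le L^2$. We take the data
\begin{equation}\label{data}
n_0^\pm=\pm\eta A_0(Nx),\qquad u_0^\pm=\mp\omega^{-1}c^\mp w\,\Psi(x/L).
\end{equation}

\begin{proposition}\label{Pconv}
Assume \eqref{par} and one of the following.
\begin{enumerate}
\item[(i)] $\eta N^2\gtrsim1$.
\item[(ii)] For some $s>2$, the bound $\|n(t)\|_{\dot B^{d/2+s}_{2,\infty}}\lesssim\eta N^s$ holds for all $t\le KT$ at which the solution exists.
\end{enumerate}
Then the smooth solution eventually exists on $[0,KT]$, and on this interval
\[
\|n^\pm\mp\eta A(t/T,Nx)\|_0^*=o(\eta).
\]
\end{proposition}

\begin{proof}
Let $C_A=4(1+\|A\|_0^*+\|A\|_1^*)$. We work on any interval $[0,T']$, $T'\le KT$, on which the solution exists and
\begin{equation}\label{boot}
S_0^*\le c_0,\qquad\|n\|_0^*\le C_A\eta,\qquad\|n\|_1^*\le C_A\eta N .
\end{equation}
All time integrals are over $[0,T']$, and all estimates are uniform in $T'$. Constants may depend on $A$ and $K$, except those multiplying $S_0$ in absorbed terms. We write $a=n^+$, and we often use $\eta wNT=1$.

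\emph{Step 1: Rough bounds.} Let $\bar u^\pm=\exp(t\mu^\pm\Delta/\bar\rho^\pm)u_0^\pm$, and set
\[
\bar w=\bar u^+-\bar u^-,\qquad\bar U=c^+\bar u^++c^-\bar u^-,\qquad\tilde u=u-\bar u .
\]
The fields $\bar u^\pm$ are divergence free, and $\|\bar u\|_\sigma^*\lesssim wL^{-\sigma}$ for $\sigma\ge-1$. The pair $\tilde z=(q,\tilde u)$ solves \eqref{lin} with the sources \eqref{fg} and zero data. Lemma \ref{Llin} and \eqref{src} give, first for $\sigma=0$ and then for $\sigma=1,2$,
\begin{equation}\label{Ws}
W_0^*(z)\lesssim w,\qquad W_\sigma^*(z)\lesssim wL^{-\sigma}+wS_\sigma^* .
\end{equation}
They also give $Y^*(\tilde z)\lesssim wT$, so interpolation yields $\|\tilde u\|_{-1}^*\lesssim w\sqrt T$. Consequently,
\begin{equation}\label{rough}
\begin{gathered}
S_1^*\lesssim\eta N,\qquad W_1^*(z)\lesssim\eta wN,\qquad\|(u,\tilde u)\|_{-1}^*\lesssim wL,\\
\|q\|_0\lesssim W_0(\tilde z)+\eta wN,\qquad\|q\|_0^*=o(\eta).
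\end{gathered}
\end{equation}

\emph{Step 2: The flow induced by the bump.} Put
\[
\phi=-\beta_1\Delta^{-1}\dive(a\bar w),\qquad z^\flat=(q^\flat,u^\flat)=\tilde z-\Big(\frac{\Delta\phi}{\bar h},\frac{\nabla\phi}{\nu^+},\frac{\nabla\phi}{\nu^-}\Big).
\]
Then $W_\sigma(\tilde z-z^\flat)\lesssim\|a\bar w\|_\sigma\lesssim\eta wN^\sigma$ for $\sigma=0,1$. Since $\sum_\pm\bar\alpha^\pm/\nu^\pm=1/\beta_1$, the pair $z^\flat$ solves \eqref{lin} with the sources
\[
f^\flat=-\dive(q\bar u^-+n^+\tilde u^++n^-\tilde u^-)-\frac{\partial_t\Delta\phi}{\bar h},\qquad
g^{\flat,\pm}=g^\pm-\frac{\bar\rho^\pm}{\nu^\pm}\partial_t\nabla\phi .
\]
In $g$, split the factors $\nabla u$ and $\mathcal Lu$ according to $u=\bar u+\tilde u$. As in Lemma \ref{Llow},
\begin{align*}
\|(f^\flat,\nabla f^\flat,g^\flat)\|_{-2}\lesssim{}&S_0W_0(\tilde z)+wL\|q\|_0+\|u\|_{-1}\|\bar u\|_0+\|n\|_{-1}\|\bar u\|_1\\
&+\|\partial_t(a\bar w)\|_{-2}+\|\partial_t(a\bar w)\|_0 .
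\end{align*}
The equation $\partial_ta=-\dive(\bar\alpha^+\tilde u^++au^+)$ gives $\|\partial_ta\|_{-1}\lesssim w$ and $\|\partial_ta\|_0\lesssim\eta wN$. So the last four terms are at most
\[
C\big(w^2L+w/L+\eta w^2N+\eta w/L^2\big)=o(\eta w).
\]
By \eqref{rough}, $wL\|q\|_0\le o(1)W_0(\tilde z)+o(\eta w)$. Also $Y(z^\flat(0))\lesssim\eta w=o(1/N)$. Lemma \ref{Llin} therefore gives
\[
\int W_0(z^\flat)\lesssim(S_0^*+o(1))\int W_0(\tilde z)+o(1/N),\qquad\int W_0(\tilde z)\le\int W_0(z^\flat)+\frac CN .
\]
By absorption, $\int W_0(\tilde z)\lesssim1/N$. The mass equations then give
\[
\|n\|_{-1}^*\lesssim\eta/N+\int\big(W_0(\tilde z)+\eta w\big)\lesssim1/N .
\]
We conclude that
\begin{equation}\label{slave}
S_0^*=o(1),\qquad\int W_0(z^\flat)=o(1/N),\qquad\int V\lesssim1 .
\end{equation}

\emph{Step 3: One more derivative.} We claim that $S_2^*\lesssim\eta N^2$. In case (ii), this follows from \eqref{boot}, \eqref{rough} and interpolation. In case (i), apply Lemma \ref{Lhigh} with index $2$. We have $\int(V+W_1+W_0S_1)\lesssim1$. By Lemma \ref{Llin} and \eqref{src} for $\tilde z$,
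\[
\int_0^tS_1W_2\lesssim\eta N\Big(\frac{wT}{L^2}+w\int_0^tS_2\Big)=\frac1{L^2}+\frac1T\int_0^tS_2 .
\]
Gr\"onwall's lemma gives $S_2^*\lesssim\eta N^2+1$, which proves the claim.

Now \eqref{Ws} gives $W_2^*(z)+\|q\|_1^*\lesssim\eta wN^2$. Hence $\int W_2(z^\flat)\lesssim N$, and interpolation with \eqref{slave} yields
\begin{equation}\label{slave1}
\int W_1(z^\flat)=o(1).
\end{equation}

\emph{Step 4: The slow mode.} Set
\[
y=c^+n^+-c^-n^-+\zeta^{-1}\Delta^{-1}\dive(\bar\rho^+\tilde u^+-\bar\rho^-\tilde u^-).
\]
Since $c^+n^+-c^-n^-=a-c^-q$, the bounds above give
\begin{equation}\label{ya}
\|y-a\|_0^*=o(\eta),\qquad\|y-a\|_1^*\lesssim\eta wN^2+w=o(\eta^2N).
\end{equation}
By \eqref{ref}, all linear terms cancel in the equation for $y$. With $U=c^+u^++c^-u^-$,
\begin{equation}\label{yeq}
\partial_ty=-\dive(aU)+c^-\dive(qu^-)+\zeta^{-1}\Delta^{-1}\dive(F^+-F^-).
\end{equation}
We identify the right side up to $o(\eta)$ in the norm $\int\|\cdot\|_0$.

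First, $U=\bar U+\beta_0\nabla\phi+\sum_\pm c^\pm u^{\flat,\pm}$. By \eqref{slave} and \eqref{slave1},
\[
\int\|au^\flat\|_1\lesssim\int\big(\eta W_1(z^\flat)+\eta NW_0(z^\flat)\big)=o(\eta).
\]
Next,
\[
\int\|qu^-\|_1\lesssim\eta w^2N^2T+\|q\|_0^*\int V=wN+o(\eta)=o(\eta).
\]
Finally, $\|b^\pm-1\|_0\lesssim\|q\|_0$ and $\|\log(\alpha^\pm/\bar\alpha^\pm)\mp a/\bar\alpha^\pm\|_0\lesssim\eta^2+\|q\|_0$. Therefore
\begin{multline*}
\Big\|F^\pm\mp\frac{(2\mu^\pm\nabla^2\phi+\lambda^\pm\Delta\phi\,I)\nabla a}{\bar\alpha^\pm\nu^\pm}\Big\|_{-1}\\
\lesssim w^2+\|q\|_0V+\eta\Big(\frac wL+W_1(z^\flat)\Big)+\eta wN(\eta^2+\|q\|_0).
\end{multline*}
The time integral of the right side is $o(\eta)$. Thus, up to $o(\eta)$, \eqref{yeq} reads
\[
\partial_ty+\bar U\cdot\nabla a+\beta_0\dive(a\nabla\phi)=\beta_0\Delta^{-1}\dive\big[(\kappa\nabla^2\phi+(1-\kappa)\Delta\phi\,I)\nabla a\big].
\]
We may replace $a$ by $y$ everywhere, including in $\phi$. By \eqref{A1} and \eqref{ya}, the cost is at most
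\[
CwT\big(\|y-a\|_1^*+\eta N\|y-a\|_0^*\big)=o(\eta).
\]

\emph{Step 5: Passage to the limit.} Define
\[
B(\tau,x)=\eta^{-1}y(T\tau,x/N),\quad\hat U=\frac{\bar U(T\tau,x/N)}{\eta w},\quad\hat w=-\frac{\omega\,\bar w(T\tau,x/N)}w .
\]
Let $\hat{\mathcal T}$ and $\hat{\mathcal N}$ be defined like $\mathcal T$ and $\mathcal N$, with $Ae_1$ replaced by $A\hat w$ and $\varphi_A$ by $\Delta^{-1}\dive(A\hat w)$. Since $\dive\hat w=0$, Step 4 becomes
\[
\partial_\tau B+(\hat U+\hat{\mathcal T}B)\cdot\nabla B=\hat{\mathcal N}(B,B)+o(1)\quad\text{in }L^1_\tau(\dot B^{d/2}_{2,1}),\qquad B(0)=A_0 .
\]
The norms $\|(B,\hat w)\|_0$, $\|(B,\hat w)\|_1$ and $\|\hat U\|_1\lesssim1/(\eta NL)$ are bounded. For $|x|\le L/2$, the Gaussian decay of the heat kernel shows that $\bar u-u_0$ and its derivatives are $O(w(T/L^2)^k)$. Initially $\bar U=0$ and $\bar w=-\omega^{-1}w\Psi(x/L)$. So, by \eqref{par}, $\hat U\to0$ and $\hat w\to e_1$ locally uniformly, with all spatial derivatives.

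Let $A_\varrho$ be $A$ multiplied by a smooth cutoff at radius $\varrho$. As $\varrho\to\infty$, $A_\varrho\to A$ in every $C^1([0,K];H^k)$. The difference $E=B-A_\varrho$ vanishes at $\tau=0$ for large $\varrho$, and it satisfies
\[
\partial_\tau E+(\hat U+\hat{\mathcal T}B)\cdot\nabla E=-\hat{\mathcal T}E\cdot\nabla A_\varrho+\hat{\mathcal N}(E,A_\varrho)+\hat{\mathcal N}(B,E)+\mathsf r .
\]
Because $A_\varrho$ has compact support, $\int\|\mathsf r\|_0\,d\tau$ tends to $0$ when we pass to the limit first along the sequence and then in $\varrho$. By \eqref{A1}, the other three terms on the right are at most $C\|E\|_0$ in the norm $\|\cdot\|_0$, uniformly in $\varrho$. Now \eqref{A5} and Gr\"onwall's lemma give $\|B-A\|_0^*=o(1)$.

By \eqref{ya} and $n^-=q-a$, we obtain $\|n^\pm\mp\eta A(t/T,Nx)\|_0^*=o(\eta)$. Interpolation with Step 3 shows that the corresponding $\|\cdot\|_1^*$ norm is $o(\eta N)$. Together with \eqref{slave}, this strictly improves \eqref{boot}. By Lemma \ref{Lcont} and continuity, we may take $T'=KT$.
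\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $A$ be given by Proposition \ref{PLE}, with $r=d/2+s$ and $M=16\eps^{-2}$. Since $\gamma\min\{s,1\}<1$, there is $\vartheta$ such that
\[
\vartheta>\max\{s,2s-1\},\qquad(\gamma-1)\vartheta<1-s .
\]
Indeed, if $\gamma<1$, take $\vartheta$ large. Otherwise $s\gamma<1$ and $s<1$, and we take $\vartheta$ slightly larger than $s$. Set $T=N^{2\vartheta}$ and $L=N^{\vartheta'}$, with $\vartheta'>\vartheta$ close to $\vartheta$.

\emph{The case $s>0$.} Take $\eta=\eps N^{-s}/(4\|A_0\|_s)$ and let $N\to\infty$. For $\vartheta'=\vartheta$, the four quantities
\[
\frac1{\eta L},\qquad wNL,\qquad\frac{wL}\eta,\qquad wL^{1+\gamma}
\]
are constant multiples of powers of $N$. The exponents are
\[
s-\vartheta,\qquad s-\vartheta,\qquad2s-1-\vartheta,\qquad s-1+(\gamma-1)\vartheta .
\]
They are negative, and they remain so for $\vartheta'$ slightly larger than $\vartheta$. Thus \eqref{par} holds. Since $q_0=0$, the data \eqref{data} satisfy
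\[
\|(n_0,u_0)\|_{X_{\gamma,s}}\le\frac\eps2+C\Big(\frac\eta N+wL^{1+\gamma}\Big)\le\eps
\]
for large $N$.

Suppose that, for all large $N$, $\|n\|_{\dot B^{d/2+s}_{2,\infty}}$ stays below $1/\eps$ while the solution exists in $[0,KT]$. Proposition \ref{Pconv} applies, by (i) if $s\le2$ and by (ii) if $s>2$. Fix $j$ with $2^{jr}\|\dot\Delta_jA(K)\|_{L^2}\ge\frac12M\|A_0\|_s$. Looking at the block of $n^+(KT)$ at frequency $2^jN$, we get
\[
\|n^+(KT)\|_{\dot B^{d/2+s}_{2,\infty}}\ge\eta N^s\Big(\frac M2\|A_0\|_s-o(1)\Big)=\frac2\eps-o(1).
\]
This is a contradiction.

\emph{The case $s=0$.} A single bump now has norm $O(\eta)$, so we superpose many bumps at separated frequencies. Choose $l\in\mathbb N$ so that the blocks with $|j|\ge l$ carry at most $1/8$ of $\|A(K)\|_0$. Let $\eta\to0$, and put
\[
J=\Big\lfloor\frac\eps{4\eta\|A_0\|_0}\Big\rfloor,\qquad N_i=4^{li}N,\qquad w_i=\frac1{\eta N_iT},\qquad1\le i\le J .
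\]
Let $N\to\infty$ so fast that \eqref{par} and (i) hold for $(\eta,N_i,L,T)$ uniformly in $i$, and that $J(\eta/N+w_1L^{1+\gamma})\to0$.

Proposition \ref{Pconv} applies to every choice of $i$ along the sequence, so its conclusion is uniform in $i$. Fix a sufficiently late member of the sequence. We obtain smooth solutions $(n^{(i)},u^{(i)})$ on $[0,KT]$ whose initial $X_{\gamma,0}$ norms add up to at most $\eps$. Consider the $J$ disjoint windows $|j-\log_2N_i|<l$. The part of $\|n^{(i),+}(KT)\|_0$ inside the $i$-th window exceeds the part outside it by at least $\frac12\eta\|A(K)\|_0$. Hence, for any translations $x_i$,
\[
\Big\|\sum_in^{(i),+}(KT,\cdot-x_i)\Big\|_0\ge\frac12J\eta\|A(K)\|_0\ge\frac{\eps M}{10}>\frac1\eps .
\]

Now let the distances $|x_i-x_{i'}|$ tend to infinity. Each trajectory is compact in every $H^k$. So the sum of the translated solutions solves \eqref{ref} up to an error tending to $0$ in every $C([0,KT];H^k)$, and its $n$-component is small in $L^\infty$. By the perturbation statement in Section \ref{s2}, the exact solution with the summed data eventually exists on $[0,KT]$ and satisfies $\|n(KT)\|_0\ge1/\eps$. \qed

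\appendix
\section{Technical lemmas}

The following estimates are standard consequences of Bony's decomposition; see \cite[Chapter 2]{BCD}. They also hold in Chemin--Lerner norms, with H\"older's rule for the time exponents.

\begin{lemma}
If $\sigma_1,\sigma_2\le0$, $\sigma_1+\sigma_2>-d$ and $\sigma\ge0$, then
\begin{equation}\label{A1}
\|fg\|_{\sigma_1+\sigma_2+\sigma}\lesssim\|f\|_{\sigma_1+\sigma}\|g\|_{\sigma_2}+\|f\|_{\sigma_1}\|g\|_{\sigma_2+\sigma}.
\end{equation}
If $\sigma_1\le0$, $\sigma_2<0$ and $\sigma_1+\sigma_2\ge-d$, then
\begin{equation}\label{A2}
\|fg\|_{\dot B^{d/2+\sigma_1+\sigma_2}_{2,\infty}}\lesssim\|f\|_{\sigma_1}\|g\|_{\dot B^{d/2+\sigma_2}_{2,\infty}}.
\end{equation}
If $G$ is smooth near $0$, $\|n\|_0$ is small and $\sigma\ge-1$, then
\begin{equation}\label{A3}
\|G(n)-G(0)\|_\sigma+\|G(n)\nabla n\|_{\sigma-1}\lesssim\|n\|_\sigma .
\end{equation}
\end{lemma}

\begin{lemma}
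For $s>0$,
\begin{equation}\label{A4}
\sum_j2^{j(d/2+s)}\|[f,\dot\Delta_j]g\|_{L^2}\lesssim\|f\|_s\|g\|_0+\mathbf 1_{s>1}\|f\|_1\|g\|_{s-1}.
\end{equation}
For $s\ge-1$,
\begin{equation}\label{A5}
\sum_j2^{j(d/2+s)}\|[u\cdot\nabla,\dot\Delta_j]g\|_{L^2}\lesssim\|u\|_1\|g\|_s+\mathbf 1_{s>1}\|u\|_s\|g\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{A5}, see \cite[Lemma 2.100]{BCD}. For \eqref{A4}, the commutator of $\dot\Delta_j$ with the paraproduct by $f$ is bounded in $L^2$ by
\[
C2^{-j}\sum_{|k-j|\le4}\|\nabla\dot S_{k-1}f\|_{L^\infty}\|g_k\|_{L^2}.
\]
Here $\|\nabla\dot S_{k-1}f\|_{L^\infty}\lesssim2^{k(1-\sigma)}\|f\|_\sigma$ with $\sigma=\min\{s,1\}$. The remaining terms are bounded by $C\|g\|_{L^\infty}\sum_{k\ge j-C}\|f_k\|_{L^2}$. Summing over $j$ gives the claim.
\end{proof}

\end{document}
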